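\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newcommand{\T}{\mathscr T}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\renewcommand{\AA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\rH}{\hat H^\delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trd}{trdeg}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
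\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title[The fiber criterion for dimensional homotopy $t$-structures]{The fiber criterion for dimensional homotopy $t$-structures can be tested in the dimension of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondarko and D\'eglise describe the $\delta$-homotopy $t$-structure of a motivic triangulated category by fiber homology. They assume a form of resolution of singularities and a vanishing property for regular schemes of all dimensions. We show that, when the residue characteristics are invertible, resolution is unnecessary and the vanishing has to be checked only up to the dimension of the base scheme. The resulting condition is also necessary. For a continuous theory defined over $\ZZ$ it involves only fields and discrete valuation rings. The bound is optimal over every base, and the statement fails at the residue characteristic. We also give a necessary and sufficient condition valid for all coefficients.
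\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Background.}
Over a perfect field, the homotopy $t$-structures of Voevodsky and Morel can be read off from function fields. Ayoub defined a relative version by generators \cite{Ayo}. Bondarko \cite{Bon}, for rational motives, and then Bondarko and D\'eglise \cite{BD}, for any motivic triangulated category $\T$, attached such a $t$-structure $t_\delta$ to every scheme $S$ with a dimension function $\delta$. The main theorem of the latter work \cite[Th.~3.3.1]{BD} says that an object of $\T(S)$ is non-negative (resp.\ negative) exactly when its fiber homology, a functor on fields over $S$, lies in non-negative (resp.\ negative) degrees. It also has a version for $\delta$-effective objects. We call this statement the \emph{fiber criterion}. It is proved there for excellent schemes under two hypotheses.
\begin{enumerate}
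\item[(a)] For every regular scheme $X$, the object $\un_X[\delta(X)]$ has no fiber homology in negative degrees. In practice this is deduced from absolute purity.
\item[(b)] One of the following holds: all integral schemes considered have a desingularization; $\T$ is $\QQ$-linear and the schemes are essentially of finite type over a base of dimension at most $3$; $\T$ is $\ZZ[1/p]$-linear and the schemes are essentially of finite type over a perfect field of characteristic exponent $p$. The last two cases carry further assumptions on $\T$.
\end{enumerate}
Both hypotheses are still present in the study of the heart by D\'eglise, Feld and Jin \cite{DFJ}.

\bigskip
\noindent\textbf{The main theorem.}
For a scheme $X$ put
$$H^n(X)=\bigoplus_{q\in\ZZ}\Hom_{\T(X)}\big(\un_X,\un_X(q)[q+n]\big),$$
and extend this to local rings by taking colimits. We say that a noetherian local ring $A$ is \emph{bounded} if $H^n(A)=0$ for all $n>\dim A$. We consider the following condition.
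\begin{itemize}
\item[(Inv)] For each prime $p$, the category $\T(X)$ is $\ZZ[1/p]$-linear whenever $X$ is an $\FF_p$-scheme.
\end{itemize}
It is empty for $\QQ$-schemes and it holds in the last two cases of (b). Thus it holds in all the cases where (b) is verified in \cite{BD}.

\begin{thmi}[Th.~\ref{thm:main}]\label{i:main}
Let $B$ be a universally catenary noetherian scheme of finite dimension $d$ with a dimension function. Let $\T$ be a motivic triangulated category on $B$-schemes of finite type which satisfies \textup{(Inv)}. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The fiber criterion holds over every $B$-scheme of finite type.
\item[(ii)] The effective fiber criterion holds over every $B$-scheme of finite type.
\item[(iii)] The local rings of dimension at most $d$ of $B$-schemes of finite type are bounded.
\end{enumerate}
If $B$ is excellent, one may restrict to regular local rings in \textup{(iii)}.
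\end{thmi}

So no resolution hypothesis remains, and (a) is needed only in dimension at most $d$. For a theory defined on all schemes the test is the same whatever the scheme $S$.

\begin{thmi}[Th.~\ref{thm:absolute}]\label{i:abs}
Let $\T$ be defined on all noetherian schemes of finite dimension. Assume that it satisfies \textup{(Inv)} and that its cohomology commutes with projective limits. Then the fiber criterion holds over every universally catenary $S$ with a dimension function if and only if
$$H^n(K)=0\ \text{ for } n>0 \qquad\text{and}\qquad H^n(R)=0\ \text{ for } n>1$$
for all fields $K$ and discrete valuation rings $R$ essentially of finite type over $\ZZ$.
\end{thmi}

\bigskip
\noindent\textbf{Optimality.}
One would like to test on fields alone, and to drop (Inv). Neither is possible.

\begin{thmi}[Th.~\ref{thm:sharp} and \ref{thm:wild}]
\leavevmode
\begin{enumerate}
\item For every $B$ of dimension $d\geq1$ there is a $\QQ$-linear $\T$ for which all local rings of dimension less than $d$ are bounded and a local ring of $B$ is not.
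\item For every odd prime $p$ there is a $\ZZ_{(p)}$-linear $\T$ over $\ZZ$ for which all fields and all discrete valuation rings are bounded and the fiber criterion fails over a regular arithmetic surface.
\end{enumerate}
In both cases the cohomology of $\T$ commutes with projective limits.
\end{thmi}

\bigskip
\noindent\textbf{Arbitrary coefficients.}
The first step towards Theorem \ref{i:main} does not use (Inv), and it shows what is true without it.

\begin{thmi}[Th.~\ref{thm:criterion} and Prop.~\ref{prop:modules}]
For any $\T$, conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{i:main} are equivalent to the boundedness of all local rings of $B$-schemes of finite type. If $\T$ is the category of modules over a commutative motivic ring spectrum, it is enough to check fields.
\end{thmi}

The last assertion rests on a vanishing theorem of Schmidt and Strunk \cite{SS}; see \cite{Dru, BK} for further results on connectivity over a base. Those results concern $\SH$. They do not apply to a general $\T$, whose cohomology need not be represented by a spectrum stable under base change.

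\bigskip
\noindent\textbf{The method.}
Let $N$ be the least dimension of a local ring which is not bounded. On schemes of dimension $N$, cohomology in degrees above $N$ is concentrated at closed points and is a birational invariant. A nonzero class therefore survives in a henselian valuation ring, and by (Inv) in a tame one. If $N>d$, theorems of Kuhlmann show that the class already survives on a scheme birational to a projective line over a scheme of smaller dimension. This contradicts the projective bundle formula.

Several ingredients are borrowed. Induction on the dimension by means of abstract blow-ups is familiar from Weibel's conjecture, as in \cite{KS}. The passage to valuation rings is standard in cdh descent, see \cite{Kel, EHIK}. The way we combine Kuhlmann's theorems follows his work with Knaf on uniformization \cite{KK}. The transfers are those of Morel \cite{Mor12}, used at the characteristic as in \cite{EK}. The counterexamples are obtained by Artin gluing along functors modelled on the specialization systems of \cite{Ayo}.

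\bigskip
\noindent\textbf{Remaining questions.}
Without (Inv), we show that regular local rings suffice only when local uniformization is available (Prop.~\ref{prop:regular}). We do not know whether some larger bound can replace $d$ in that case. Resolution of singularities over perfect fields of positive characteristic has recently been announced (see the introduction of \cite{Par}). We do not use it.

\section*{Detailed plan}

Section 1 recalls the $t$-structure, the formal properties of cohomology and some valuation theory. Section 2 translates the fiber criterion into the boundedness of local rings. Section 3 studies a minimal failure of boundedness and proves Theorems \ref{i:main} and \ref{i:abs}. Section 4 constructs the counterexamples.

\section*{Conventions}

\noindent\textbf{Schemes.}
A \emph{base scheme} is a noetherian scheme of finite dimension. Morphisms of finite type are assumed separated. A \emph{dimensional scheme} $(S,\delta)$ is a universally catenary base scheme with a function $\delta:S\to\ZZ$ which drops by one under each immediate specialization. A \emph{point} of $S$ is a morphism $x:\spec K\to S$, with image $s$, such that $K/\kappa(s)$ is finitely generated. We put $\delta(x)=\delta(s)+\trd(K/\kappa(s))$. This makes every $S$-scheme $X$ of finite type dimensional, and $\delta(X)$ is the maximum of $\delta$ on $X$. For $x\in X$ one has $\dim\cO_{X,x}\leq\delta(X)-\delta(x)$, with equality if all irreducible components contain $x$.

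\medskip
\noindent\textbf{Local rings.}
For a base scheme $B$, we write $\Loc_B$ for the class of local rings of $B$-schemes of finite type. A $B$-scheme is \emph{essentially of finite type} if it is of finite type over $B$ or over a ring in $\Loc_B$. If $A\subset A'$ is a local inclusion of noetherian local domains, essentially of finite type, with residue fields $\kappa\subset\kappa'$, then
\begin{equation}\label{eq:dim}\tag{Dim}
\dim A'+\trd(\kappa'/\kappa)\leq\dim A+\trd(\Frac A'/\Frac A),
\end{equation}
with equality if $A$ is universally catenary \cite[\S5.5, \S5.6]{EGA}.

\medskip
\noindent\textbf{Motivic homotopy theory.}
Motivic triangulated categories are those of \cite[Def.~2.4.45]{CD}; they have the six operations \cite[Th.~2.4.50]{CD}. As in \cite{BD}, we always assume them compactly generated by the Tate twists of the objects attached to smooth schemes. In Sections 1 to 3 we fix a base scheme $B$ and such a category $\T$, defined at least on $B$-schemes of finite type. We write $\{q\}=(q)[q]$ and index $t$-structures homologically.

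\section{Preliminaries}

\subsection{Reminders on the $\delta$-homotopy $t$-structure}

\begin{num}\label{num:t}
Let $(S,\delta)$ be a dimensional scheme of finite type over $B$. For $\E\in\T(S)$ and $f:X\to S$ of finite type put
$$\E_{k,\{q\}}(X/S)=\Hom_{\T(S)}\big(f_!\un_X\{q\}[k],\E\big).$$
A point $x$ of $S$ is the generic point of some integral $X$. Let $\hat\E_{k,\{q\}}(x)$ be the colimit of the groups $\E_{k,\{q\}}(U/S)$ over the non-empty open subschemes $U\subset X$. The \emph{fiber homology} of $\E$ in degree $r$ is the family
$$\rH_r(\E)(x,n)=\hat\E_{\delta(x)+r,\{\delta(x)-n\}}(x),\qquad n\in\ZZ.$$

The non-negative objects of $t_\delta$ form the smallest class which contains the objects $f_!\un_X\{q\}[\delta(X)]$ and is stable under sums, extensions and suspension. These objects generate $\T(S)$. One gets the same class using only proper $f$, by compactifying \cite[Prop.~2.3.1(1)]{BD}. An object $\E$ is negative if and only if
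\begin{equation}\label{eq:neg}
\E_{k,\{q\}}(X/S)=0\quad\text{for all $X$, all $q$ and all $k\geq\delta(X)$.}
\end{equation}

In the \emph{effective case} one imposes $q\geq\delta(X)$ in the generators and in \eqref{eq:neg}, replaces $\T(S)$ by the localizing subcategory which these generators span, and imposes $n\leq0$ in fiber homology. See \cite[\S2.1, \S2.2, \S3.2]{BD}.
\end{num}

\begin{df}
The \emph{fiber criterion} holds over $S$ if, for every $\E$,
$$\E\geq0\iff\rH_r(\E)=0\text{ for all }r<0,\qquad \E<0\iff\rH_r(\E)=0\text{ for all }r\geq0.$$
The \emph{effective fiber criterion} is the same statement in the effective case.
\end{df}

The next lemma replaces the niveau spectral sequence.

\begin{lm}\label{lm:dev}
Every class in $\E_{k,\{q\}}(X/S)$ comes from a closed subscheme $Z\subset X$, possibly empty, such that $\hat\E_{k,\{q\}}(z)\neq0$ for all generic points $z$ of $Z$.
\end{lm}
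\begin{proof}
Choose a minimal reduced $Z$ to which the class lifts. If the group vanished at a generic point $z$, the lift would vanish on a neighbourhood of $z$. By localization it would come from a smaller closed subscheme.
\end{proof}

\subsection{Cohomology and transfers}

\begin{num}\label{num:H}
For a closed immersion $i:Z\to X$ of $B$-schemes of finite type put
$$H^n_Z(X)=\bigoplus_{q\in\ZZ}\Hom_{\T(X)}\big(i_*\un_Z,\un_X\{q\}[n]\big),\qquad H^n(X)=H^n_X(X).$$
We call $q$ the weight. Suppose now that $X$ and $Z$ are finitely presented over a ring $A$ which is an algebra over an affine open of $B$. They descend to subalgebras of finite type \cite[\S8]{EGA}, and we define $H^n_Z(X)$ as the resulting colimit. These groups commute with filtered colimits of rings. We write $H^n(A)$ for $H^n(\spec A)$. If $A$ is local with quasi-compact punctured spectrum, $H^n_\m(A)$ denotes cohomology with support in the closed point.

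The following properties come from the six operations and pass to colimits.
\begin{itemize}
\item[(H1)] For $Z'\subset Z$ there is a long exact sequence with terms $H^n_{Z'}(X)\to H^n_Z(X)\to H^n_{Z-Z'}(X-Z')$.
\item[(H2)] An \'etale map $X'\to X$ which is an isomorphism over $Z$ induces an isomorphism on $H^*_Z$. In particular $H^*_\m(A)=H^*_\m(A^h)$, where $A^h$ is the henselization.
\item[(H3)] One has $H^*_Z(X)=H^*_{\AA^1_Z}(\AA^1_X)$. The $H^*(X)$-module $H^*_{\{0\}}(\AA^1_X)$ is free on a Thom class $\theta$ of degree and weight $1$. It maps isomorphically onto the kernel of $\infty^*:H^*(\PP^1_X)\to H^*(X)$. Hence $H^n(\PP^1_X)=H^n(X)\oplus H^{n-1}(X)$.
\item[(H4)] If $X'\to X$ is proper and is an isomorphism outside $Z$, and $Z'$ is the preimage of $Z$, there is an exact sequence
$H^{n-1}(Z')\to H^n(X)\to H^n(X')\oplus H^n(Z)\to H^n(Z')$.
\item[(H5)] The action of $H^*(X)$ on $H^*_Z(X)$ factors through an action of $H^*(Z)$.
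\end{itemize}
For (H4), compare the sequences of the triangles $j_!\un\to\un\to i_*\un$ on $X$ and $X'$, whose first terms have the same cohomology. Property (H5) is the projection formula. The proof of Lemma \ref{lm:dev} gives one more property.
\begin{itemize}
\item[(H6)] If $X$ is essentially of finite type, every class in $H^n_Z(X)$ comes from a closed subset $Z'\subset Z$ whose generic points $z$ satisfy $H^n_\m(\cO_{X,z})\neq0$.
\end{itemize}
\end{num}

\begin{num}
Let $x$ be the coordinate of $\AA^1$. For $m\geq1$ and for a unit $u$, define endomorphisms $d_m$ and $\langle u\rangle$ of $\un$ by
$$(x^m)^*\theta=d_m\theta,\qquad (ux)^*\theta=\langle u\rangle\theta.$$
Clearly $d_1=1$, $d_{mm'}=d_md_{m'}$, and $\langle u\rangle$ is invertible. In $\SH$ the element $d_m$ is Morel's $m_\epsilon$ and the next lemma is well known. We give a proof which is valid in any $\T$.
\end{num}

\begin{lm}\label{lm:degree}
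\leavevmode
\begin{enumerate}
\item If $f\in A[x]$ is monic of degree $m$, then $d_m$ kills the kernel of $H^n(A)\to H^n(A[x]/f)$.
\item One has $d_{m+m'}=\langle(-1)^{m'}\rangle d_m+d_{m'}$.
\item Over an $\FF_p$-scheme, $d_p=p\langle-1\rangle$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $Y\subset\AA^1_A$ be finite and finitely presented over $A$. It is closed in $\PP^1_A$ and misses $\infty$. So (H2) and (H3) give an $H^*(A)$-linear map $\int:H^{*+1}_Y(\AA^1_A)\to H^*(A)$, compatible with base change. The monic polynomial $sf+(1-s)x^m$ over $A[s]$ shows that $\int f^*\theta=d_m$. If $\beta$ vanishes on $V(f)$, then $\beta\cdot f^*\theta=0$ by (H5). Applying $\int$ gives (1).

Suppose $f=(x-c)^eg$ with $c\in A$ and $g(c)\in A^\times$. Then $V(f)$ is the disjoint union of $\{x=c\}$ and $V(g)$. We claim that the component of $f^*\theta$ on $\{x=c\}$ has integral $\langle g(c)\rangle d_e$. Put $g_s=g(c+s(x-c))$. The open subscheme of $\AA^2_A$ where $g_s$ is invertible contains $\{x=c\}$. Pulling back $\theta$ by $(x-c)^eg_s$ on this open subscheme gives, by (H2), a class in $H^1_{\{x=c\}}(\AA^2_A)$. At $s=1$ it is the component in question, and at $s=0$ it is $\langle g(c)\rangle((x-c)^e)^*\theta$. The claim follows from (H3). Applying it to all roots of $x^m(x-1)^{m'}$ gives (2), and applying it to all roots of $x^p-x$ gives (3).
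\end{proof}

\subsection{Reminders on tame fields}

\begin{num}\label{num:tame}
For a valued field $K$ we write $vK$ for the value group. An extension is \emph{immediate} if it changes neither the value group nor the residue field. A henselian field is \emph{defectless} if the degree of each finite extension is the product of its ramification index and its residue degree. It is \emph{tame} if, moreover, these indices are invertible in the residue field and the residue extensions are separable. We use the following results.
\begin{itemize}
\item[(T1)] A henselian field of residue characteristic $0$ is tame. One of residue characteristic $p>0$ has an algebraic extension which is a tame field and whose finite subextensions have $p$-power degree (\cite{KPR}, \cite[\S2.3]{Kuh16}).
\item[(T2)] Let $L$ be tame and let $K$ be relatively algebraically closed in $L$, with algebraic residue extension. Then $K$ is tame, the residue fields are equal, and $vL/vK$ is torsion free \cite[Lemma~3.7]{Kuh16}.
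\item[(T3)] An immediate function field $F$ of transcendence degree $1$ over a tame field $K$ lies in the henselization $K(x)^h$ for some $x\in F$ \cite[\S1.1]{Kuh19}.
\item[(T4)] If $K$ is henselian and defectless and $v(x)$ has infinite order modulo $vK$, then $K(x)^h$ is defectless. This is a case of the generalized stability theorem \cite[Th.~1.1]{Kuh10}.
\end{itemize}
The next two consequences are known to valuation theorists; compare \cite{KK}.
\end{num}

\begin{lm}\label{lm:rational}
In the situation of \textup{(T2)}, assume $\trd(L/K)=1$. Then every finite subset of $L$ lies in $K(x)^h\subset L$ for some $x\in L$ transcendental over $K$.
\end{lm}
\begin{proof}
Let $F\subset L$ be a function field of transcendence degree $1$ over $K$ containing the subset. If $vF=vK$, apply (T3). Otherwise pick $y\in F^\times$ with $v(y)\notin vK$. By (T2) its value has infinite order modulo $vK$, so $vK(y)=vK\oplus\ZZ v(y)$. As $F/K(y)$ is finite, the torsion free group $vF/vK$ is infinite cyclic. Choose $x\in F$ whose value generates it. Then $F^h/K(x)^h$ is finite and immediate, hence trivial by (T4).
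\end{proof}

\begin{lm}\label{lm:kaplansky}
Let $K$ be tame and let $K(x)/K$ be immediate and transcendental. Let $V\subset W$ be the valuation rings. Then $R=W\cap K[x]$ is a filtered union of polynomial rings in one variable over $V$. The ideal $\m_VR$ is maximal, and $W$ is the corresponding localization of $R$.
\end{lm}
\begin{proof}
For $c\in K$ put $\gamma_c=v(x-c)$ and $R_c=V[(x-c)/b]$, where $b\in K$ has value $\gamma_c$. If $\gamma_c\leq\gamma_{c'}$ then $R_c\subset R_{c'}$. The field $K$ has no proper immediate algebraic extension. By \cite[Th.~1 and 3]{Kap}, there is therefore a well-ordered family of elements $c$, without last term, along which $\gamma_c$ is strictly increasing and $v(h(c))$ is eventually constant for each polynomial $h$.

Expand $g\in R$ as $\sum_ig_i(c)(x-c)^i$. Far enough in the family, the nonzero terms have values $\beta_i+i\gamma_c$ with $\beta_i$ fixed, and these values are pairwise distinct. So all of them are at least $v(g)\geq0$. This means that $g\in R_c$.

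Since the extension is immediate, $\m_VR$ consists of the elements of positive value, and $R/\m_VR=V/\m_V$. For the same reason each element of $W$ can be written $g/h$ with $g,h\in R$ and $v(h)=0$.
\end{proof}

\section{Fiber homology and bounded local rings}

\subsection{A necessary and sufficient condition}

\begin{df}
Condition $(V_N)$ holds over $B$ if every $A\in\Loc_B$ of dimension at most $N$ is bounded. Condition $(V)$ holds if $(V_N)$ holds for all $N$. Condition $(V_{-1})$ is empty.
\end{df}

\begin{lm}\label{lm:global}
Assume $(V_N)$. If $X$ is essentially of finite type and $\dim X\leq N$, then $H^n_Z(X)=0$ for all $Z$ and all $n>\dim X$.
\end{lm}
\begin{proof}
We use induction on $\dim X$. Let $A$ be a local ring of $X$ and $U$ its punctured spectrum. In the exact sequence $H^{n-1}(U)\to H^n_\m(A)\to H^n(A)$, the first group vanishes by induction and the last one by $(V_N)$. Now apply (H6).
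\end{proof}

\begin{thm}\label{thm:criterion}
Let $(B,\delta)$ be a dimensional scheme. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The fiber criterion holds over every $B$-scheme of finite type.
\item[(ii)] The effective fiber criterion holds over every $B$-scheme of finite type.
\item[(iii)] Condition $(V)$ holds over $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i) or (ii). Let $A=\cO_{X,x}$, where $X$ is chosen so that all its irreducible components contain $x$. For $q\geq\delta(X)$ the object $\un_X\{q\}[\delta(X)]$ is a generator of both $t$-structures over $X$. Its fiber homology in degree $r$ at $(x,n)$ is the part of weight $q+n-\delta(x)$ of $H^{\dim A-r}_\m(A)$. Every weight is reached with $n\leq0$. So $H^j_\m(A)=0$ for all $A\in\Loc_B$ and $j>\dim A$, and (H6) gives $(V)$.

Now assume $(V)$ and let $S$ be of finite type over $B$. We treat both cases together. Steps 1 and 3 follow the proof in \cite{BD}.

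\emph{Step 1: negative objects.} If $\E<0$, then \eqref{eq:neg} gives $\rH_r(\E)=0$ for $r\geq0$. The converse follows from Lemma \ref{lm:dev}, because $\delta(z)\leq\delta(X)$ for all $z\in X$. Applying this to all shifts, we see that an object with no fiber homology is orthogonal to all shifts of the generators. Hence it is zero.

\emph{Step 2: non-negative objects have no negative fiber homology.} Let $Y$ be of finite type over $S$ and let $z$ be a point of $Y$, in the sense of our conventions. Realize $z$ as the generic point of a locally closed subscheme of some $\AA^e_Y$. The exceptional inverse image of $\un_Y$ on $\AA^e_Y$ is $\un\{e\}[e]$. Therefore
$$\bigoplus_q(\hat\un_Y)_{k,\{q\}}(z)=H^{e-k}_\m(\cO_{\AA^e_Y,z}).$$
This local ring has dimension at most $\delta(Y)+e-\delta(z)$. By Lemma \ref{lm:global},
\begin{equation}\label{eq:pointwise}
(\hat\un_Y)_{k,\{q\}}(z)=0\quad\text{if }\delta(z)>k+\delta(Y).
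\end{equation}

Fiber homology is a homological functor which commutes with sums. So it suffices to treat a generator $\E=g_*\un_Y\{q'\}[\delta(Y)]$ with $g:Y\to S$ proper. Let $U$ be an integral $S$-scheme of finite type with generic point $x$, and let $r<0$. Adjunction and base change give
$$\E_{\delta(x)+r,\{q\}}(U/S)=(\un_Y)_{\delta(x)+r-\delta(Y),\{q-q'\}}(U\times_SY/Y).$$
By Lemma \ref{lm:dev} and \eqref{eq:pointwise}, a class in this group comes from a closed subscheme $Z\subset U\times_SY$ whose generic points satisfy $\delta(z)\leq\delta(x)+r<\delta(x)$. None of them lies over $x$. So the image of $Z$ is not dense in $U$, and the class vanishes after shrinking $U$. Thus $\rH_r(\E)=0$.

\emph{Step 3: the converse.} Suppose $\rH_r(\E)=0$ for $r<0$, and consider the triangle $\E_{\geq0}\to\E\to\E_{<0}$. The fiber homology of $\E_{<0}$ vanishes in degrees $r\geq0$ by Step 1. It vanishes in degrees $r<0$ by Step 2 and the long exact sequence. So $\E_{<0}=0$.
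\end{proof}

\begin{cor}
Under these conditions, $t_\delta$ and its effective version are non-degenerate over every $B$-scheme of finite type, and $f^!$ is $t_\delta$-exact for every morphism $f$ between such schemes.
\end{cor}
\begin{proof}
Fiber homology is conservative by Step 1, and $\rH_r(f^!\E)(x,n)=\rH_r(\E)(f\circ x,n)$ by adjunction.
\end{proof}

\subsection{Modules over a ring spectrum}

\begin{num}
For a base scheme $X$, let $\SH(X)_{\geq0}$ be generated under colimits and extensions by the spectra $\Sigma^\infty U_+\{q\}$, with $U/X$ smooth and $q\in\ZZ$. By \cite[\S3]{SS},
\begin{equation}\label{eq:SS}
\Hom(\un_X,E[n])=0\quad\text{for }E\in\SH(X)_{\geq0}\text{ and }n>\dim X.
\end{equation}
Indeed, \cite[Prop.~3.1]{SS} says that the $\AA^1$-localization of a connective sheaf of $S^1$-spectra has no cohomology on a smooth $X$-scheme in degrees above its Krull dimension. Applying this to the schemes $(\PP^1_X)^r$ and letting $r$ grow gives \eqref{eq:SS} for the generators. The general case follows because $\un_X$ is compact.
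\end{num}

\begin{prop}\label{prop:modules}
Let $\mathbf R$ be an $E_\infty$-ring in $\SH(B)$, and let $\T(X)$ be the homotopy category of modules over its pullback to $X$. Then $(V_0)$ implies $(V)$.
\end{prop}
\begin{proof}
Let $b\in B$. By $(V_0)$, the negative homotopy sheaves of $\mathbf R_b$ vanish on function fields. By Morel's theorems they vanish, and $\mathbf R_b\in\SH(b)_{\geq0}$ (\cite{Mor05}, \cite[\S2.1]{Hoy}). Membership in $\SH(B)_{\geq0}$ can be checked on the points of $B$ \cite[Prop.~B.3]{BH}, and it is preserved by pullback. Now apply \eqref{eq:SS} and the continuity of $\SH$.
\end{proof}

\begin{ex}
The fiber criterion and its effective version thus hold with integral coefficients, over every dimensional scheme, for $\SH$, for the $\AA^1$-derived category and for $\mathbf{MGL}$-modules.
\end{ex}

\section{Reduction to the dimension of the base}

\subsection{The first obstruction}\label{sec:first}

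In this subsection we fix integers $n>N\geq0$ and assume $(V_{N-1})$.

\begin{lm}\label{lm:sky}
Let $X$ be essentially of finite type, of dimension at most $N$.
\begin{enumerate}
\item For a local ring $A$ of $X$, the maps $H^n_\m(A)\to H^n(A)\to H^n(A^h)$ are bijective.
\item Restriction induces an isomorphism $H^n(X)\simeq\bigoplus_{x\in X}H^n(\cO_{X,x})$.
\item Let $\pi:X'\to X$ be proper and an isomorphism over a dense open subscheme with dense preimage. Then $\dim X'\leq N$ and $\pi^*:H^n(X)\to H^n(X')$ is bijective.
\end{enumerate}
\end{lm}
\begin{proof}
By Lemma \ref{lm:global}, both $H^{n-1}$ and $H^n$ vanish on schemes of dimension less than $N$. Applied to the punctured spectrum, this gives the first isomorphism in (1). It also applies to the local \'etale neighbourhoods of $A$, so the second isomorphism follows from (H2).

The group $H^n_\m(\cO_{X,x})$ can be nonzero only if $\dim\cO_{X,x}=N$, and then $x$ is closed. By (H6), the sum of these groups maps onto $H^n(X)$. By (1), the composite of this surjection with restriction to $\prod_xH^n(\cO_{X,x})$ is the inclusion of the sum in the product. This proves (2).

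In (3), the bound on the dimension follows from \eqref{eq:dim}. The closed complement of the open subscheme and its preimage have dimension less than $N$, so (H4) applies.
\end{proof}

\begin{num}
Let $A\in\Loc_B$ be a domain of dimension $N$. An \emph{$A$-valuation ring} is a valuation ring $W$ dominating $A$ whose fraction field is algebraic over $\Frac A$. A \emph{model} of $W$ is the localization of a finitely generated $A$-subalgebra at the center of $W$. Models belong to $\Loc_B$ and have dimension at most $N$ by \eqref{eq:dim}. The ring $W$ is the filtered union of its models, and $W^h$ is the colimit of their henselizations. So Lemma \ref{lm:sky}(1) gives $H^n(W)=H^n(W^h)$.
\end{num}

\begin{lm}\label{lm:valuation}
Suppose $H^n$ is nonzero on some ring of dimension $N$ in $\Loc_B$. Then there are a domain $A\in\Loc_B$ of dimension $N$, a class $\alpha\in H^n(A)$ and a valuation ring $W$ of $\Frac A$ dominating $A$, with algebraic residue extension, such that $\alpha$ is nonzero in $H^n(W)=H^n(W^h)$.
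\end{lm}
\begin{proof}
Cohomology ignores nilpotents. Applying Lemma \ref{lm:sky}(3) to the disjoint union of the irreducible components, we find a domain $A$ and a class $\alpha\neq0$. Its dimension is $N$ by $(V_{N-1})$.

For each blow-up $X'$ of $\spec A$ in a nonzero ideal, consider the set of points $x'\in X'$ such that $\alpha$ is nonzero in $H^n(\cO_{X',x'})$. It is finite and non-empty by Lemma \ref{lm:sky}. These sets form a cofiltered system, so they admit a compatible family of points $x'$. The union $W$ of the rings $\cO_{X',x'}$ is a valuation ring, as one sees by blowing up ideals with two generators. The class $\alpha$ is nonzero on $W$. Each $\cO_{X',x'}$ dominates $A$ and has dimension $N$. By \eqref{eq:dim}, its residue field is algebraic over that of $A$.
\end{proof}

\begin{lm}\label{lm:transfer}
Let $W$ be a henselian $A$-valuation ring.
\begin{enumerate}
\item If $W'$ is the valuation ring of an extension of degree $m$ of $\Frac W$, then $d_m$ kills the kernel of $H^n(W)\to H^n(W')$.
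\item If \textup{(Inv)} holds and $W$ has residue characteristic $p>0$, then $d_p$ acts bijectively on $H^n(W)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) As $d_m$ is multiplicative in $m$, we may assume that the extension is generated by one element $\xi\in W'$. Since $W$ is henselian, $W'$ is integral over $W$, and the minimal polynomial $f$ of $\xi$ lies in $W[x]$. Lift a class of the kernel to $\beta\in H^n(A')$, where the model $A'$ contains the coefficients of $f$. Then $\beta$ vanishes on a finitely generated $A'[\xi]$-subalgebra $C$ of $W'$. After enlarging $A'$, we may assume that $C$ is finite over $A'$ and contained in $\Frac(A')(\xi)$. So $C$ is finite and birational over $A'[\xi]=A'[x]/f$. By Lemma \ref{lm:sky}(3), $\beta$ vanishes on $A'[x]/f$, and Lemma \ref{lm:degree}(1) applies.

(2) For each model we have $H^n(A')=H^n_\m(A')$. By (H5), $d_p$ acts on this group through its restriction to the residue field. That restriction is the unit $p\langle-1\rangle$.
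\end{proof}

\begin{cor}\label{cor:tame}
Assume \textup{(Inv)}. In the situation of Lemma \ref{lm:valuation}, the class $\alpha$ is nonzero on an $A$-valuation ring whose fraction field is tame and whose residue field is algebraic over that of $A$.
\end{cor}
\begin{proof}
Apply (T1) to $\Frac W^h$. By Lemma \ref{lm:transfer}, $\alpha$ survives in each finite subextension, hence in their union.
\end{proof}

\subsection{Main theorem}

We first pass from regular local rings to arbitrary ones. We say that \emph{local uniformization holds over $B$} if, for each domain $A\in\Loc_B$, every valuation ring of $\Frac A$ dominating $A$ has a regular model.

\begin{prop}\label{prop:regular}
Assume that $B$ is excellent, and that either \textup{(Inv)} or local uniformization holds. If the regular rings of dimension at most $N$ in $\Loc_B$ are bounded, then $(V_N)$ holds.
\end{prop}
\begin{proof}
By induction we may assume $(V_{N-1})$. Suppose $(V_N)$ fails in degree $n>N$, and take $A$, $\alpha$ and $W$ as in Lemma \ref{lm:valuation}. Then $W$ has no regular model. So we may assume (Inv).

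Let $\ell$ be a prime invertible in $A$. By Gabber's theorem \cite[Exp.~IX, Th.~1.1]{ILO}, the excellent scheme $\spec A$ has a covering for the topology of $\ell'$-alterations by regular integral schemes $X_i$, dominant and generically finite over $A$. This topology is generated by Nisnevich coverings and by proper surjective maps having, above each generic point, a generic point of degree prime to $\ell$. A dominant map from a henselian valuation ring to a component lifts along a covering of the first kind. It lifts along a covering of the second kind after a field extension of degree prime to $\ell$, by the valuative criterion. So there is an extension $W'$ of $W^h$, of degree $m$ prime to $\ell$, such that $A\to W'$ factors through a local ring of some $X_i$. That ring is regular of dimension at most $N$, so $\alpha$ vanishes on $W'$. By Lemma \ref{lm:transfer}(1), $d_m\alpha=0$ in $H^n(W^h)$.

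By Lemma \ref{lm:degree}(2), the set of $m\geq1$ with $d_m\alpha=0$ in $H^n(W^h)$ is stable under positive differences. So it contains its greatest common divisor, which is prime to every $\ell$ as above. This divisor is $1$ or a power of the residue characteristic. By Lemma \ref{lm:transfer}(2), $\alpha$ vanishes on $W^h$, a contradiction.
\end{proof}

\begin{rem}
By the first paragraph of the proof of Theorem \ref{thm:criterion}, hypothesis (a) of the introduction implies that regular local rings are bounded. Hypothesis (b) implies local uniformization or (Inv). So Proposition \ref{prop:regular} and Theorem \ref{thm:criterion} already contain \cite[Th.~3.3.1]{BD}.
\end{rem}

The next proposition is the key step.

\begin{prop}\label{prop:key}
Assume \textup{(Inv)}, and let $B$ be universally catenary of dimension $d$. Then $(V_d)$ implies $(V)$.
\end{prop}
\begin{proof}
Let $N>d$. Assume $(V_{N-1})$ and suppose that $(V_N)$ fails in degree $n>N$. Corollary \ref{cor:tame} gives a domain $A$ of dimension $N$, a class $\alpha\in H^n(A)$ and an $A$-valuation ring $W$, with tame fraction field $L$, on which $\alpha$ is nonzero.

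Let $b\in B$ be the image of the closed point of $\spec A$, and let $A_0$ be the image of $\cO_{B,b}$ in $A$. Put $K_0=\Frac A_0$ and $e=\trd(L/K_0)$. Choose $t_1,\dots,t_r\in A$ lifting a transcendence basis of the residue extension of $A_0\subset A$. Equality holds in \eqref{eq:dim}, so
$$N=\dim A_0+e-r.$$
Since $N>d\geq\dim A_0$, we have $r<e$. Hence there is a relatively algebraically closed subfield $K\subset L$ containing $K_0(t_1,\dots,t_r)$ with $\trd(L/K)=1$. The residue field of $W$ is algebraic over that of $A$, and therefore over that of $K$. By Lemma \ref{lm:rational}, the finitely generated extension $\Frac A$ of $K_0$ lies in $K(x)^h$ for some transcendental $x$. Put $W_x=W\cap K(x)$. The map $A\to W$ factors through $W_x^h$. So it suffices to prove that $H^n(W_x^h)=0$.

Consider the localizations $A''$, at the center of $W$, of the finitely generated $A_0[t_1,\dots,t_r]$-subalgebras of $W\cap K$. By \eqref{eq:dim},
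$$\dim A''\leq\dim A_0+(e-1)-r=N-1.$$
So $\PP^1_{A''}$ has dimension at most $N$, and (H3) and $(V_{N-1})$ give
$$H^n(\PP^1_{A''})=H^n(A'')\oplus H^{n-1}(A'')=0.$$
Any finite subset of $W_x$ lies in $\Frac(A'')(x)$ for a suitable $A''$. Regard its elements as rational functions on $\PP^1_{A''}$, and let $Y\to\PP^1_{A''}$ be the closure of their graph in a product of projective lines. This morphism is projective and birational. The local ring $A'$ of $Y$ at the center of $W_x$ contains the given subset. By Lemma \ref{lm:sky}, parts (3), (2) and (1) in turn, $H^n$ vanishes on $Y$, on $A'$ and on $A'^h$. Finally $W_x$ is the filtered union of these rings $A'$, so $W_x^h$ is the filtered colimit of the $A'^h$. Hence $H^n(W_x^h)=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(B,\delta)$ be a dimensional scheme of dimension $d$, and assume \textup{(Inv)}. Then the conditions of Theorem \ref{thm:criterion} are equivalent to $(V_d)$. If $B$ is excellent, they are also equivalent to the boundedness of the regular rings of dimension at most $d$ in $\Loc_B$.
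\end{thm}
\begin{proof}
Combine Theorem \ref{thm:criterion} with Propositions \ref{prop:key} and \ref{prop:regular}.
\end{proof}

\subsection{Schemes which are not of finite type}

A noetherian scheme is a limit of schemes of finite type over $\ZZ$, but their dimensions need not be bounded. So the next theorem is not a formal consequence of the previous one.

\begin{thm}\label{thm:absolute}
Let $B$ be the spectrum of a field or of an excellent Dedekind ring. Let $\T$ be defined on a category $\mathscr S$ of base schemes over $B$ which contains $B$ and is stable under passing to schemes of finite type. Assume \textup{(Inv)}, and assume that $H^*$ commutes with projective limits in $\mathscr S$ having affine transition maps.

If the regular rings of dimension at most $\dim B$ in $\Loc_B$ are bounded, then $(V)$ holds over every $S\in\mathscr S$. In particular the fiber criterion and its effective version hold over every dimensional scheme in $\mathscr S$.
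\end{thm}
\begin{proof}
Condition $(V)$ holds over $B$ by Theorem \ref{thm:main}. By the assumption on limits and (H1), the groups of \ref{num:H} are the same whether we define them using $B$ or $S$.

Suppose that, over $S$, condition $(V_{N-1})$ holds and $(V_N)$ fails in degree $n>N$. Every field over $B$ is a filtered union of fields in $\Loc_B$, so $N>0$. Corollary \ref{cor:tame}, applied over $S$, gives $A$, $\alpha$ and a valuation ring $W$ with tame fraction field $L$. By Abhyankar's inequality \cite{Abh}, the rational rank $\rho=\dim_\QQ(vL\otimes\QQ)$ is at most $N$. In particular $W$ has finite rank, and its closed point is defined by one element $a$. Applying Lemma \ref{lm:sky}(1) to a model containing $a$, we see that the image of $\alpha$ comes from $H^n_\m(W)$. We show that this group is zero.

The local ring of $B$ dominated by $W$ has an image $A_0$ in $W$ which is a field or a discrete valuation ring. Choose a family $(t_i)$ in $W$ lifting a transcendence basis of the residue extension of $A_0\subset W$. Choose $y_1,\dots,y_s\in W$ whose values form a basis of $vL\otimes\QQ$ modulo the span of the values of $A_0$. Thus $s+\dim A_0=\rho$. Let $K$ be the relative algebraic closure of $\Frac(A_0)(t_i,y_j)$ in $L$, and put $V=W\cap K$. By (T2), $K$ is tame and $L/K$ is immediate. So we may assume $a\in V$.

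A finite subset of $V$ is algebraic over the field generated by $A_0$, the $y_j$ and finitely many $t_i$. Adjoin the subset and these elements to $A_0$, and localize at the center of $V$. By \eqref{eq:dim} we obtain a ring in $\Loc_B$ of dimension at most $\dim A_0+s=\rho<n$. The ring $V$ is the filtered union of such rings. Lemma \ref{lm:global}, applied over $B$ with support $V(a)$, gives $H^n_\m(V)=0$.

The field $L$ is the filtered union of its relatively algebraically closed subfields of finite transcendence degree over $K$. They are tame by (T2), and each is reached from $K$ by finitely many steps of transcendence degree $1$. So it suffices to deduce $H^n_\m(W)=0$ from $H^n_\m(V)=0$ when $\trd(L/K)=1$. By Lemma \ref{lm:rational}, each class then comes from $H^n_\m(W_x^h)$, where $W_x=W\cap K(x)$ for some transcendental $x$. Put $R=W\cap K[x]$. By Lemma \ref{lm:kaplansky}, $V(a)\subset\spec R$ is a single closed point with local ring $W_x$, and $R$ is a filtered union of polynomial rings over $V$. So (H2) and (H3) give
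$$H^n_\m(W_x^h)=H^n_\m(W_x)=H^n_{V(a)}(R)=H^n_\m(V)=0.\qedhere$$
\end{proof}

Theorem \ref{i:abs} is the case $B=\spec\ZZ$; the necessity of its condition follows from Theorem \ref{thm:criterion}.

\section{Optimality}

\subsection{Motivic categories obtained by gluing}

\begin{num}\label{num:zigzag}
Fix a base scheme $B$ and a subring $\Lambda\subset\QQ$. In this section $\SH$ denotes the $\Lambda$-localized stable motivic $\infty$-category, and $\KGL$ is also localized.

A \emph{zigzag} is a sequence $Y_0,\dots,Y_r=B$ of $B$-schemes of finite type, together with a $B$-morphism between each two consecutive terms, in either direction. Let $X$ be a base scheme over $B$. Taking inverse or direct images according to the directions, we get a functor
$$\Psi_X:\SH(Y_0\times_BX)\to\SH(X).$$
Given $M\in\SH(Y_0)$, put $\Phi_X(E)=\Psi_X(M\boxtimes E)$ for $E\in\SH(X)$.
\end{num}

\begin{prop}\label{prop:glue}
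There is a $\Lambda$-linear motivic triangulated category $\T$ on base schemes over $B$, whose cohomology commutes with projective limits, such that
$$H^n(X)=\bigoplus_q\Hom_{\SH(X)}\big(\un,\un\{q\}[n]\big)\oplus\bigoplus_q\Hom_{\SH(X)}\big(\un,\Phi_X(\un)\{q\}[n-1]\big).$$
\end{prop}
\begin{proof}
\emph{The gluing functor.} By a \emph{system} we mean a family of lax symmetric monoidal functors $G_X$ with coherent exchange maps $f^*G\to Gf^*$. Formally, the source and the target define cocartesian fibrations over $\mathrm{Sch}^{op}\times\mathrm{Fin}_*$, and a system is a functor between them, over this base, which is a map of operads for each $X$. Inverse images along the zigzag are systems. So are their right adjoints, by \cite[\S7.3.2]{Lur}, and so is the tensor product with a commutative algebra.

Hence $G^R=\Psi(R\boxtimes-)$ is a system for each commutative algebra $R$ in $\SH(Y_0)$. The units of the adjunctions give a map of systems $\mathrm{id}\to G^\un$. Let $\un\oplus M$ be the trivial square-zero extension, and put
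$$G=\mathrm{id}\times_{G^\un}G^{\un\oplus M}.$$
As a functor, $G=\mathrm{id}\oplus\Phi$. The inclusion $\eta:\mathrm{id}\to G$ is a map of systems. The functor $G$ commutes with colimits, with smooth inverse images and with direct images along closed immersions, since each functor in the zigzag does.

\emph{The glued category.} Let $\T'(X)$ be the $\infty$-category of triples $(E,F,u)$ with $E,F\in\SH(X)$ and $u:F\to GE$. It is stable and presentable. The same comma construction on the total categories gives a cocartesian fibration, with cocartesian edges formed componentwise. So $\T'$ is a presheaf of symmetric monoidal $\infty$-categories. The forgetful functor to $\SH\times\SH$ is conservative, and it commutes with colimits, tensor products and inverse images.

For $f$ smooth we have $f^*G\simeq Gf^*$, so $f^*$ has a left adjoint $f_\sharp$ on $\T'$, computed componentwise. For a closed immersion $i$ we have $Gi_*\simeq i_*G$, so $i_*$ is also computed componentwise. Smooth base change, the smooth projection formula, homotopy invariance and localization therefore hold in $\T'$, because they hold in $\SH\times\SH$. The functor
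$$\varphi:\SH\to\T',\qquad E\mapsto(E,E,\eta)$$
is symmetric monoidal and commutes with $f^*$ and $f_\sharp$. So Thom objects are invertible in $\T'$. For mapping spectra we have
\begin{equation}\label{eq:map}
\Map\big(\varphi C,(E,F,u)\big)=\Map(C,E)\times_{\Map(C,GE)}\Map(C,F).
\end{equation}
Hence $\varphi$ preserves compact objects.

Let $\T(X)$ be the localizing subcategory generated by the image of $\varphi$. It is stable under $\otimes$, $f^*$ and $f_\sharp$. Let $i:Z\to X$ be a closed immersion with open complement $j$. Every object of $\SH(Z)$ has the form $i^*E$, and $i_*\varphi i^*E$ is the cofiber of $\varphi j_\sharp j^*E\to\varphi E$. So $\T$ is stable under $i_*$, and it satisfies localization. It is compactly generated by the required objects, which also provides all the necessary right adjoints. Thus its homotopy category is motivic. The formula for $H^n$ follows from \eqref{eq:map}.

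\emph{Limits.} Let $X=\varprojlim X_\lambda$ with affine transition maps. Starting from $M\boxtimes\un$, each stage of the zigzag produces objects $E$ over $Y_k\times_BX$ and $E_\lambda$ over $Y_k\times_BX_\lambda$. We claim that $E$ is the colimit of the pullbacks of the $E_\lambda$. By the continuity of $\SH$, this is equivalent to
$$\Map(C,E)=\varinjlim\Map(C_\lambda,E_\lambda)$$
for every compact object $C$, descended to objects $C_\lambda$. The first formulation is preserved by inverse images and the second by direct images. This proves the claim, and the case $k=r$ gives the assertion about $H^*$.
\end{proof}

\begin{num}\label{num:periodic}
We will take for $M$ a $\KGL$-module, so that $M\{1\}[1]\simeq M$. The second summand in Proposition \ref{prop:glue} is then independent of $n$. The first summand vanishes for $n>\dim X$ by \eqref{eq:SS}. Therefore \emph{a local ring $A$ is bounded if and only if the spectrum $\Map(\un,\Phi_A(\un))$ is zero.}

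We also need the following fact. Let $i:D\to X$ be a regular divisor in a regular scheme, with open complement $j$. By absolute purity \cite[Th.~13.6.3]{CD}, the class of $\cO_D$ defines an isomorphism of modules $\KGL_D\to i^!\KGL_X$. So there is a triangle
\begin{equation}\label{eq:KGL}
\KGL_D\to\KGL_D\to i^*j_*\KGL,
\end{equation}
functorial for automorphisms of $(X,D)$, whose second map is the unit. The first map is multiplication by $1-[\cO(-D)|_D]$. Hence the unit has a retraction if $D$ is principal.
\end{num}

\subsection{The bound on the dimension}

\begin{thm}\label{thm:sharp}
Let $B$ be a base scheme of dimension $d\geq1$. There is a $\QQ$-linear motivic triangulated category over $B$, whose cohomology commutes with projective limits, for which $(V_{d-1})$ holds and some local ring of $B$ is not bounded.
\end{thm}
\begin{proof}
Choose a chain $B_0\supsetneq\dots\supsetneq B_d=\{b\}$ of integral closed subschemes. Let $i_k:B_k\to B_{k-1}$ be the inclusion and $j_k$ its open complement. Take $\Lambda=\QQ$ and $M=\KGL_{B_0}$. Take the zigzag for which $\Psi$ applies $i_k^*j_{k*}j_k^*$ for $k=1,\dots,d$, and then the direct image to $B$.

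For a base scheme $X$ over $B$, put $X_0=X\times_BB_0$. Let $X_k$ be the part lying over $B_k$ of the closure of $X_{k-1}\times_B(B-B_k)$. It is nowhere dense in $X_{k-1}$, and the object obtained after $k$ steps is supported on it. If $\dim X<d$, then $X_d$ is empty and $\Phi_X(\un)=0$. By \ref{num:periodic}, this gives $(V_{d-1})$.

Now let $X=\spec\cO_{B,b}$, and let $E_k$ be the ring spectrum obtained after $k$ steps. We construct a finite extension $\kappa_k$ of the function field of $B_k$ and a map $E_k|_{\kappa_k}\to\KGL$ preserving the unit. This is clear for $k=0$. The local ring of $B_{k-1}$ at the generic point of $B_k$ has dimension $1$. By the Krull--Akizuki theorem it is dominated by a discrete valuation ring $R$ of $\kappa_{k-1}$, with finite residue extension. Let $\kappa_k$ be the residue field of $R$, and let $i$ and $j$ be the inclusions of the two points of $\spec R$. Base change, the previous step and the retraction in \eqref{eq:KGL} give the required map
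$$E_k|_{\kappa_k}\to i^*j_*(E_{k-1}|_{\kappa_{k-1}})\to i^*j_*\KGL\to\KGL.$$
So the unit of $E_d$ is nonzero, and $\cO_{B,b}$ is not bounded.
\end{proof}

\subsection{Failure at the residue characteristic}

\begin{num}\label{num:wild}
Let $p$ be an odd prime, $B=\spec\ZZ$ and $\Lambda=\ZZ_{(p)}$. Consider the arithmetic surface
$$C=\spec\ZZ[x,y,(1+y^2)^{-1}]\big/\big(x^p(1+y^2)-p\big)$$
with the involution $\sigma:y\mapsto-y$. Its reduced fiber at $p$ is the curve $P=\{x=0\}$, an open subscheme of the $y$-line over $\FF_p$. The local ring of $C$ at the point $x=y=0$ is regular of dimension $2$, with parameters $x$ and $y$. Consider the zigzag
$$C[1/p]\to C\leftarrow P-\{0\}\to P\leftarrow\{0\}\to\spec\ZZ.$$
Its functor is the composite of $\chi_1=i^*j_*$ along $p=0$, of $\chi_2=i^*j_*j^*$ along $y=0$, and of a closed direct image. Let $\Theta_X\in\SH(X)$ be its value on $\KGL$.

The involution acts on $\Theta_X$. For an object with an involution, we write $(\cdot)^-$ for the image of the projector $(1-\sigma)/2$. If $(\cdot)^-$ vanishes on two terms of an equivariant triangle, it vanishes on the third, because the projector is nilpotent there.

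Let $\pi:C\to C/\sigma$ be the quotient map. Apply Proposition \ref{prop:glue} to the quotient zigzag and to $M=(\pi_*\KGL)^-$. Proper base change gives $\Phi_X(\un)=\Theta_X^-$. We denote the resulting category by $\T_p$. It satisfies the condition in (Inv) at every prime other than $p$.
\end{num}

\begin{lm}\label{lm:wild1}
If $R$ is a field or a discrete valuation ring, then $\Theta_R^-=0$.
\end{lm}
\begin{proof}
If $p$ is zero or invertible in $R$, one scheme of the zigzag becomes empty. So assume that $R$ has mixed characteristic $(0,p)$; it is then excellent. Let $K$ and $\kappa$ be its fraction and residue fields. Write $p=c\varpi^e$, where $c$ is a unit and $\varpi$ is a uniformizer.

Let $\nu:Z\to C_R$ be the normalization. It is finite, and it is an isomorphism over the smooth generic fiber. Let $D$ be the reduced special fiber of $Z$. Its components correspond to the extensions of the Gauss valuation of $K(y)$ to the field obtained by adjoining a $p$-th root of $p/(1+y^2)$. If $p\nmid e$, this extension is totally ramified of degree $p$. If $p\mid e$, the residue field contains a $p$-th root of $\bar c/(1+y^2)$, which is not a $p$-th power in $\kappa(y)$. In both cases $D$ is irreducible, and its function field is purely inseparable over $\kappa(y)$. So the normalization $\tilde D$ has a single point $z$ above $y=0$, and $\kappa(z)/\kappa$ is purely inseparable. In particular $\sigma$ acts trivially on $z$.

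Choose a $\sigma$-stable dense open subscheme $U\subset P_\kappa-\{0\}$ such that $Z$ and $D$ are regular at all points above $U$. The functor $\chi_2$ only depends on the restriction to $U$. By proper base change and \eqref{eq:KGL} for $(Z,D)$, the object $\chi_1(\KGL)|_U$ is an equivariant cone of a map between two copies of $\nu_*\KGL_{D_U}$. By proper base change and \eqref{eq:KGL} for $(\tilde D,z)$, the object $\chi_2(\nu_*\KGL_{D_U})$ is an equivariant cone of a map between two copies of the direct image of $\KGL_z$. The involution is trivial on the latter. Hence $\Theta_R^-=0$.
\end{proof}

\begin{lm}\label{lm:wild2}
Let $A$ be the local ring of $C$ at $x=y=0$. Then $\Map(\un,\Theta_A^-)\neq0$.
\end{lm}
\begin{proof}
Write $x'$ and $y'$ for the parameters of $A$. Write $\Gamma$ for the cohomology spectrum of $\KGL$, with or without supports.

\emph{Reduction to a surface singularity.} Put
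$$Z=\spec A[y,w,(1+y^2)^{-1}]\big/\big(w^p(1+y^2)-(1+y'^2)\big).$$
The substitution $x=wx'$ defines a finite equivariant map $Z\to C_A$, which is an isomorphism after inverting $p$. With $z=w-1$, the locus $x'=0$ in $Z$ is the surface
$$\Sigma:\quad z^p(1+y^2)=y'^2-y^2\qquad\text{over }A/x'=\FF_p[y']_{(y')}.$$
The map $Z\to\spec A$ is smooth where $y\neq0$. By smooth base change and the retraction in \eqref{eq:KGL} for the divisor $x'=0$ of $\spec A$, the direct image of $\KGL_\Sigma$ is an equivariant direct summand of $\chi_1(\KGL)$ over $y\neq0$.

Let $i:D\to\Sigma$ be the curve $y=0$, with open complement $j$. Then $\Map(\un,i^*j_*\KGL)$ is an equivariant direct summand of $\Map(\un,\Theta_A)$. It is the cofiber of $\Gamma_D(\Sigma)\to\Gamma(D)$, and $\sigma$ acts trivially on $D$. So it suffices to prove $\Gamma_D(\Sigma)^-\neq0$. The curve $D$, given by $z^p=y'^2$, consists of a closed point $o$ and a generic point $\gamma$. The surface $\Sigma$ is regular at $\gamma$, so $\Gamma_\gamma(\Sigma-o)=\Gamma(\gamma)$ with trivial action. Hence $\Gamma_D(\Sigma)^-=\Gamma_o(\Sigma)^-$.

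\emph{A nonzero class.} Let $Q=\spec\FF_p[a,b,z]/(ab-z^p)$. The functions $a=(y'-y)/(1+y^2)$ and $b=y'+y$ are \'etale coordinates at the origin of the $(y,y')$-plane. So excision gives $\Gamma_o(\Sigma)=\Gamma_0(Q)$. The homotopy $(s^pa,s^pb,s^2z)$ contracts $Q$ onto its vertex, and $Q-0$ is smooth. We obtain an exact sequence
$$\Lambda\to K_0(Q-0)\otimes\Lambda\xrightarrow{\ \partial\ }\pi_{-1}\Gamma_0(Q).$$
The Picard group of $Q-0$ is the class group of $Q$. It is cyclic of order $p$, generated by the line bundle $\mathcal L$ of the divisor $a=z=0$. The class $\xi=[\mathcal L]-[\mathcal L^{-1}]$ has rank $0$, and its determinant $\mathcal L^2$ has order $p$. So $\partial\xi\neq0$.

On $\spec\cO_{\Sigma,o}$, the involution exchanges the divisors $a=z=0$ and $b=z=0$. Their sum is the divisor of $z$. Hence $\sigma^*\mathcal L\simeq\mathcal L^{-1}$ on the punctured spectrum, and $\sigma^*\partial\xi=-\partial\xi$.
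\end{proof}

\begin{thm}\label{thm:wild}
For $\T_p$, all fields and all discrete valuation rings are bounded, and $(V_1)$ holds over $\ZZ$. The fiber criterion and its effective version fail over every regular open neighbourhood of the point $x=y=0$ of $C$. Thus \textup{(Inv)} cannot be removed from Theorems \ref{thm:main} and \ref{thm:absolute}.
\end{thm}
\begin{proof}
Fields and discrete valuation rings are bounded by \ref{num:periodic} and Lemma \ref{lm:wild1}. Lemma \ref{lm:sky}, applied to normalizations, then gives $(V_1)$. By Lemma \ref{lm:wild2}, the ring $A$ of dimension $2$ is not bounded. So $H^n_\m(A)=H^n(A)\neq0$ for some $n>2$, by Lemma \ref{lm:sky}(1). As in the first paragraph of the proof of Theorem \ref{thm:criterion}, a generator of both $t$-structures then has nonzero fiber homology in a negative degree.
\end{proof}

\end{document}
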